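\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Re{{\sf Re}\,}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}

\begin{document}

\begin{abstract}
Bracci and Gaussier proved that the horosphere topology of a bounded strongly pseudoconvex domain with $C^3$ boundary is the topology of its Euclidean closure. We give a short self-contained proof, valid for $C^2$ boundaries, which describes the horospheres explicitly up to a bounded factor in the radius. Its tools are Taylor's formula, the sub-mean value inequality, the Schwarz lemma and the Kobayashi distance of a ball. The same estimates show directly that a biholomorphism from such a domain onto a bounded convex domain extends to a homeomorphism of the closures.
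\end{abstract}

\title{Horosphere topology via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Carath\'eodory's study of the boundary values of conformal maps rests on two facts: conformal maps extend to prime ends, and the prime ends of the unit disc $\D$ are the points of the circle. In \cite{BG}, Bracci and Gaussier built a substitute for prime ends in several variables out of the Kobayashi distance $K_D$ alone. Given a base point $x$ in a complete hyperbolic domain $D$, they attach to a sequence $\{u_n\}\subset D$ the {\sl horospheres}
\[
E_x(\{u_n\},R):=\Big\{z\in D:\ \limsup_{n\to\infty}\,[K_D(z,u_n)-K_D(x,u_n)]<\tfrac12\log R\Big\},\qquad R>0.
\]
These sets determine a boundary $\partial_HD$ and a topology on $\hat D:=D\cup\partial_HD$ (see Section \ref{Admiss}). Biholomorphisms extend to $\hat D$ by construction, so the work lies in identifying $\hat D$. The main theorem of \cite{BG} is the following statement, for boundaries of class $C^3$.

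\begin{theo}\label{main}
Let $D\subset\C^N$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. The identity of $D$ extends to a homeomorphism from $\hat D$, with the horosphere topology, onto the Euclidean closure $\overline D$.
\end{theo}

The difficult point is that two sequences tending to the same boundary point, possibly tangentially, have comparable horospheres. In \cite{BG} this is reduced to the strongly convex case by a localization principle for $K_D$, which comes from the distance estimate of Balogh and Bonk \cite{BB}. The strongly convex case is then settled by a theorem of Abate that depends on Lempert's theory \cite{L}. Arosio, Fiacchi, Gontard and Guerini \cite{AFGG} later proved more: for $C^2$ boundaries, such sequences have the same horospheres. Their argument combines the Gromov hyperbolicity established in \cite{BB} with a rescaling based on the squeezing function.

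Our proof uses none of these results. Let $-r$ be a strictly plurisubharmonic defining function of $D$, and let $d$ be the usual nonisotropic quasi-distance, defined in \eqref{def-d}. We show that, up to a bounded factor in $R$, the horospheres of every sequence tending to $p\in\partial D$ are the sets
\begin{equation}\label{def-H}
H(p,R):=\{z\in D:\ d(z,p)^2<R\,r(z)\}.
\end{equation}
These are the analogues of the horocycles $\{|p-z|^2<R(1-|z|^2)\}$ of $\D$, and Theorem \ref{main} can be read off from them.

The description \eqref{def-H} comes from a two-sided bound for $K_D$, Proposition \ref{two-sided}. This bound is not new: it is essentially the Balogh--Bonk estimate, in the Euclidean form given by Kosi\'nski, Nikolov and \"Okten \cite{KNO} and by Nikolov and Thomas \cite{NT}. What we contribute is a short proof from first principles. The lower bound is obtained in \cite{BB} from fine estimates of the Kobayashi metric and Carnot--Carath\'eodory geometry, and in \cite{KNO} from complex geodesics and scaling; for large distances, \cite{NT} quotes it from \cite{BB}. Here it follows from the Schwarz lemma, applied to the Levi polynomial, and the intermediate value theorem.

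Several ideas are borrowed. Shrinking an analytic disc until a local peak function can be used goes back to Royden \cite{Ro} and Graham \cite{Gr}, and in quantitative form to Forstneri\v c and Rosay \cite{FR}. Cutting a curve in two, so as to collect a contribution from each end, is familiar from the estimates for points near two distinct boundary points \cite{Ab,FR}. The upper bound is proved, as in \cite{NT}, by moving into the domain inside inscribed balls. The final comparison of the topologies follows the plan of \cite{BG}.

Our estimates also give a direct proof of the extension theorem of \cite{BG}.

\begin{theo}\label{ext}
Let $D\subset\C^N$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $\Omega\subset\C^N$ be a bounded convex domain. Every biholomorphism $F:D\to\Omega$ extends to a homeomorphism $\overline D\to\overline\Omega$.
\end{theo}

This is proved in \cite{BG} when $D$ is strongly convex with $C^3$ boundary. As stated, it is a special case of a theorem of Bracci, Gaussier and Zimmer \cite{BGZ}. Both of those proofs rely on Gromov hyperbolicity, which ours does not use.

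The paper is organized as follows. Section \ref{Admiss} recalls the definitions. Section \ref{strongly} contains the whole proof of Theorem \ref{main}. Theorem \ref{ext} is proved in Section \ref{App}.

\section{Admissible sequences and horosphere topology}\label{Admiss}

We normalize the Kobayashi distance by $K_\D(0,t)=\tanh^{-1}t$. The infinitesimal metric $k_D(z;v)$ is the infimum of $|\lambda|$ over the holomorphic maps $\varphi:\D\to D$ and the numbers $\lambda$ with $\varphi(0)=z$ and $\lambda\varphi'(0)=v$. We use the following textbook facts (see \cite{JP}).
\begin{itemize}
\item Holomorphic maps do not increase the Kobayashi distance. On a bounded domain, this distance induces the Euclidean topology.
\item $K_D(z,w)$ is the infimum of the $k_D$-lengths of the piecewise $C^1$ curves joining $z$ to $w$ in $D$ \cite{Ro}.
\item If $B$ is the Euclidean ball of center $o$ and radius $\sigma$, and $\langle\cdot,\cdot\rangle$ is the Hermitian product, then
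\begin{equation}\label{ball}
\cosh K_B(z,w)=\frac{|\sigma^2-\langle z-o,w-o\rangle|}{\sqrt{(\sigma^2-|z-o|^2)(\sigma^2-|w-o|^2)}}.
\end{equation}
\end{itemize}

The next two definitions are those of \cite{BG}. Fix $x\in D$.

\begin{defi}
A sequence $\{u_n\}\subset D$ is {\sl admissible} if $K_D(x,u_n)\to\infty$ and none of the sets $E_x(\{u_n\},R)$, $R>0$, is empty. Two admissible sequences are {\sl equivalent} if each horosphere of either one contains some horosphere of the other. The set of equivalence classes is $\partial_HD$.
\end{defi}

\begin{defi}\label{conv}
Convergence in $\hat D$ is of three kinds.
\begin{enumerate}
\item A sequence $\{z_m\}\subset D$ converges to $z\in D$ if $K_D(z_m,z)\to0$.
\item A sequence $\{\underline p_m\}\subset\partial_HD$ converges to $\underline p\in\partial_HD$ if there are representatives $\{v_n^m\}_n$ of $\underline p_m$ and $\{u_n\}$ of $\underline p$ such that, for each $R>0$ and all large $m$,
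\begin{equation}\label{meet}
E_x(\{v^m_n\},R)\cap E_x(\{u_n\},R)\neq\emptyset .
\end{equation}
\item A sequence $\{z_m\}\subset D$ converges to $\underline p\in\partial_HD$ if there are admissible sequences $\{v_n^m\}_n$ and a representative $\{u_n\}$ of $\underline p$ such that, for each $R>0$ and all large $m$, \eqref{meet} holds and $z_m\in E_x(\{v_n^m\},R)$.
\end{enumerate}
The closed sets of the {\sl horosphere topology} are the subsets of $\hat D$ that contain all limits of their convergent sequences.
\end{defi}

\section{Strongly pseudoconvex domains}\label{strongly}

From now on $D\subset\C^N$ is a bounded strongly pseudoconvex domain with $C^2$ boundary, and $\delta(z)$ is the Euclidean distance from $z$ to $\partial D$. As is standard, we can write $D=\{\rho<0\}$, where $\rho\in C^2(\C^N)$ is constant outside a compact set, is strictly plurisubharmonic near $\overline D$, and satisfies $d\rho\neq0$ on $\partial D$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\rho$ and $x$, and $X\asymp Y$ if also $Y\lesssim X$. Put
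\[
r:=-\rho,\qquad \nu:=\Big(\frac{\partial\rho}{\partial\bar z_1},\dots,\frac{\partial\rho}{\partial\bar z_N}\Big).
\]
Then $r\asymp\delta$ on $D$. After multiplying $\rho$ by a small constant, we may assume that $|\nu(z)-\nu(w)|\le|z-w|$ on $\C^N$. For $z,w\in\overline D$ let
\begin{equation}\label{def-d}
d(z,w):=|\langle z-w,\nu(w)\rangle|+|z-w|^2 .
\end{equation}
This function is continuous and bounded. The identity
\[
\langle z-w,\nu(w)\rangle=\langle y-w,\nu(w)\rangle-\langle y-z,\nu(z)\rangle+\langle y-z,\nu(z)-\nu(w)\rangle,
\]
together with $|z-w|\le|y-z|+|y-w|$, gives
\begin{equation}\label{triangle}
d(z,w)\le 4\,[d(y,z)+d(y,w)],\qquad y,z,w\in\overline D.
\end{equation}
Taking $y=w$ shows that $d(z,w)\asymp d(w,z)$.

Set $r_w(z):=r(w)-2\Re\langle z-w,\nu(w)\rangle-|z-w|^2$. Since $\nu$ is $1$-Lipschitz, Taylor's formula gives
\begin{equation}\label{taylor}
r_w(z)\le r(z)\le r_w(z)+2|z-w|^2,\qquad z,w\in\C^N.
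\end{equation}
In particular,
\begin{equation}\label{r-d}
r(z)\le r(w)+2d(z,w),\qquad z,w\in\overline D.
\end{equation}
Let $b>0$ be the minimum of $r+|\nu|^2$ on $\overline D$. If $w\in\overline D$, $0<t\le1$ and $y=w-t\nu(w)$, then $r_w(y)=r(w)+(2t-t^2)|\nu(w)|^2$. Hence
\begin{equation}\label{push}
r(y)\ge r_w(y)\ge bt,\qquad d(y,w)\lesssim t.
\end{equation}

We first bound $K_D$ from above.

\begin{lem}\label{upper}
For all $z,w\in D$,
\[
e^{K_D(z,w)}\lesssim\frac{d(z,w)+r(w)}{\sqrt{r(z)r(w)}}.
\]
\end{lem}

\begin{proof}
The set $\{r_w>0\}$ is the ball with center $w^*:=w-\nu(w)$ and squared radius $r(w)+|\nu(w)|^2$. It contains $w$, and it lies in $D$ by \eqref{taylor}. So \eqref{ball} yields
\begin{equation}\label{inball}
e^{K_D(y,w)}\le\frac{2\,|r(w)-\langle y-w,\nu(w)\rangle|}{\sqrt{r(w)r_w(y)}}\le\frac{2\,[r(w)+d(y,w)]}{\sqrt{r(w)r_w(y)}}\qquad\text{if }r_w(y)>0.
\end{equation}
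Let $\tau:=d(z,w)+r(w)$ and $t:=8\tau/b$. Fix $\tau_0>0$, depending only on $\rho$, such that $\tau\le\tau_0$ implies $t\le1$ and $4t^2\max_{\overline D}|\nu|^2\le3\tau$.

{\sl Case 1: $\tau\le\tau_0$.} Let $y:=w-t\nu(w)$. By \eqref{push} and \eqref{taylor}, $r_w(y)\ge8\tau$ and
\[
r_z(y)\ge r(y)-2|y-z|^2\ge8\tau-4|z-w|^2-4t^2|\nu(w)|^2\ge\tau .
\]
By \eqref{push}, \eqref{triangle} and \eqref{r-d}, each of $d(y,w)$, $d(y,z)$, $r(w)$, $r(z)$ is $\lesssim\tau$. Applying \eqref{inball} at $w$ and at $z$, we get
\[
e^{K_D(y,w)}\lesssim\sqrt{\tau/r(w)},\qquad e^{K_D(y,z)}\lesssim\sqrt{\tau/r(z)}.
\]
The triangle inequality gives the result.

{\sl Case 2: $\tau>\tau_0$.} By \eqref{push} with $t=1$, the points $z^*,w^*$ lie in the compact set $\{r\ge b\}\subset D$, so $K_D(z^*,w^*)\lesssim1$. By \eqref{inball}, $e^{K_D(w^*,w)}\lesssim r(w)^{-1/2}$, and likewise for $z$. Again the triangle inequality gives the result.
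\end{proof}

The next lemma is the only place where plurisubharmonicity is used.

\begin{lem}\label{lower}
For all $z,w\in D$ we have $d(z,w)\lesssim r(w)\,e^{2K_D(z,w)}$.
\end{lem}

\begin{proof}
Consider the Levi polynomial
\[
P_w(z):=2r(w)-2\langle z-w,\nu(w)\rangle-\sum_{j,k}\frac{\partial^2\rho}{\partial z_j\partial z_k}(w)(z_j-w_j)(z_k-w_k).
\]
By Taylor's formula, $\Re P_w(z)-r(z)-r(w)$ equals the Levi form of $\rho$ at $w$, evaluated on $z-w$, up to an error $o(|z-w|^2)$ that is uniform in $w$. So there are $c,\varepsilon>0$ such that $\rho-c|z|^2$ is plurisubharmonic on $D$ and
\begin{equation}\label{levi}
\Re P_w(z)\ge r(z)+r(w)+c|z-w|^2\qquad\text{for }z,w\in D,\ |z-w|\le2\varepsilon .
\end{equation}
For such $z,w$, both $r(w)$ and $|z-w|^2$ are $\lesssim|P_w(z)|$. The definition of $P_w$ then gives
\begin{equation}\label{d-P}
d(z,w)\lesssim|P_w(z)|.
\end{equation}
Fix $w$. Write $P:=P_w$, $a:=1/(c\varepsilon^2)$ and $W:=\{y\in D:|y-w|\le\varepsilon\}$.

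\smallskip
\noindent{\sl Claim.} The function $\psi:=\frac12\log(a+1/|P|)$ satisfies $|d\psi_y(v)|\le k_D(y;v)$ for $y\in W$ and $v\in\C^N$.
\smallskip

Let $\varphi(\zeta)=y+\sum_{k\ge1}\varphi_k\zeta^k$ map $\D$ into $D$. The function $\rho\circ\varphi-c|\varphi-y|^2$ is subharmonic, and $\rho\circ\varphi<0$. The sub-mean value inequality and Parseval's identity therefore give $c\sum_k|\varphi_k|^2\le r(y)$. By Cauchy--Schwarz,
\[
|\varphi(\zeta)-y|^2\le\varepsilon^2\,a\,r(y)\,\frac{|\zeta|^2}{1-|\zeta|^2},
\]
which is less than $\varepsilon^2$ when $|\zeta|^2<1/(1+a\,r(y))$. Since $r(y)\le|P(y)|$ by \eqref{levi}, this holds for $|\zeta|<s:=1/(1+a|P(y)|)$. By \eqref{levi} again, $P\circ\varphi$ has positive real part on this disc. The Schwarz lemma gives $s\,|(P\circ\varphi)'(0)|\le2\Re P(y)$. As $\varphi$ is arbitrary,
\[
|d\psi_y(v)|\le\frac{|dP_y(v)|}{2|P(y)|\,(1+a|P(y)|)}\le k_D(y;v),
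\]
and the Claim is proved.

Now take a piecewise $C^1$ curve in $D$ from $w$ to $z\ne w$, of $k_D$-length $\ell$. If it stays in $W$, let $y:=z$. Otherwise let $y$ be its first point with $|y-w|=\varepsilon$. Since $d$ is bounded, in both cases $d(z,w)\lesssim d(y,w)$. Hence \eqref{d-P} gives $a+1/|P(y)|\lesssim1/d(z,w)$. Integrating the Claim from $w$ to $y$, and using $P(w)=2r(w)$, we obtain
\[
e^{2\ell}\ge e^{2\psi(w)-2\psi(y)}\gtrsim\frac{d(z,w)}{r(w)}.
\]
It remains to take the infimum over all curves.
\end{proof}

\begin{prop}\label{two-sided}
For all $z,w\in D$,
\[
\frac{d(z,w)}{\sqrt{r(z)r(w)}}\lesssim e^{K_D(z,w)}\lesssim\frac{d(z,w)+r(w)}{\sqrt{r(z)r(w)}}.
\]
\end{prop}

\begin{proof}
The upper bound is Lemma \ref{upper}. Take a curve from $z$ to $w$, of $k_D$-length $\ell$. By the intermediate value theorem it contains a point $y$ with $d(y,z)=d(y,w)$. By \eqref{triangle} and Lemma \ref{lower},
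\[
d(z,w)^2\le64\,d(y,z)\,d(y,w)\lesssim r(z)r(w)\,e^{2K_D(y,z)+2K_D(y,w)}\le r(z)r(w)\,e^{2\ell}.
\]
The infimum over all curves gives the lower bound.
\end{proof}

By \eqref{r-d}, for each $w\in D$ one of $r(w)$ and $d(x,w)$ is at least $r(x)/3$. Since $K_D\ge0$, Proposition \ref{two-sided} therefore gives
\begin{equation}\label{base}
e^{K_D(x,w)}\asymp r(w)^{-1/2},\qquad w\in D.
\end{equation}
In particular, $D$ is complete hyperbolic. We can now describe the horospheres in terms of the sets \eqref{def-H}.

\begin{prop}\label{horo}
There is $A\ge1$ such that, for every sequence $\{u_n\}\subset D$ tending to a point $p\in\partial D$ and every $R>0$,
\[
\emptyset\ne H(p,R/A)\subset E_x(\{u_n\},R)\subset H(p,AR)\subset\{z:|z-p|<\sqrt{2AR}\}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{two-sided} and \eqref{base},
\[
\frac{d(z,u_n)^2}{r(z)}\lesssim e^{2[K_D(z,u_n)-K_D(x,u_n)]}\lesssim\frac{[d(z,u_n)+r(u_n)]^2}{r(z)}.
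\]
Both outer terms tend to $d(z,p)^2/r(z)$, which proves the two middle inclusions. By \eqref{push}, $p-t\nu(p)\in H(p,R/A)$ for small $t>0$. Finally, $r(z)\le2d(z,p)$ by \eqref{r-d}, so $z\in H(p,AR)$ implies $|z-p|^2\le d(z,p)<2AR$.
\end{proof}

Consequently, if $u_n\to p$ and $v_n\to q$ with $p,q\in\partial D$, then
\begin{equation}\label{close}
E_x(\{u_n\},R)\cap E_x(\{v_n\},R)\ne\emptyset\quad\Longrightarrow\quad|p-q|<2\sqrt{2AR}.
\end{equation}

\begin{prop}\label{adm}
A sequence in $D$ is admissible if and only if it converges to a point of $\partial D$. Two admissible sequences are equivalent if and only if they have the same limit.
\end{prop}

\begin{proof}
A sequence tending to a boundary point is admissible by \eqref{base} and Proposition \ref{horo}. Conversely, let $\{u_n\}$ be admissible. By \eqref{base}, its cluster points lie on $\partial D$. Passing to a subsequence can only enlarge the horospheres. Hence \eqref{close}, applied to two convergent subsequences with $R\to0$, shows that there is only one cluster point.

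If $\{u_n\}$ and $\{v_n\}$ both tend to $p$, then
\[
E_x(\{u_n\},R/A^2)\subset H(p,R/A)\subset E_x(\{v_n\},R),
\]
and symmetrically, so they are equivalent. If they are equivalent, their horospheres of radius $R$ meet for every $R$, because horospheres are nonempty and increase with the radius. Then \eqref{close} shows that the limits agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\Theta:\hat D\to\overline D$ to be the identity on $D$ and to send the class of $\{u_n\}$ to $\lim u_n$. By Proposition \ref{adm}, $\Theta$ is a bijection. We show that each kind of convergence in Definition \ref{conv} is equivalent to Euclidean convergence of the images. Write $p=\Theta(\underline p)$ and $p_m=\Theta(\underline p_m)$.

{\sl Case 1.} For a sequence in $D$ and a limit in $D$, this holds because $K_D$ induces the Euclidean topology.

{\sl Case 2.} If $\underline p_m\to\underline p$, then $p_m\to p$ by \eqref{meet} and \eqref{close}. Conversely, let $p_m\to p$. Choose any representatives, fix $R>0$, and take $z\in H(p,R/A)$. Since $d$ is continuous, $z\in H(p_m,R/A)$ for large $m$. By Proposition \ref{horo}, $z$ then lies in both horospheres in \eqref{meet}. Thus $\underline p_m\to\underline p$.

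{\sl Case 3.} Let $\{z_m\}\subset D$ converge to $\underline p$. Take $\{v_n^m\}$ as in Definition \ref{conv}, and let $q_m:=\lim_nv_n^m$. For each $R$ and all large $m$, Proposition \ref{horo} and \eqref{close} give
\[
|z_m-p|\le|z_m-q_m|+|q_m-p|<3\sqrt{2AR}.
\]
Hence $z_m\to p$.

Conversely, let $z_m\to p$. Let $q_m$ be a boundary point nearest to $z_m$, and let $\{v_n^m\}_n\subset D$ tend to $q_m$. Then $q_m\to p$, so \eqref{meet} holds for each $R$ and large $m$, by Case 2. Moreover $d(z_m,q_m)^2/r(z_m)\lesssim\delta(z_m)\to0$. So for large $m$ we have $z_m\in H(q_m,R/A)\subset E_x(\{v_n^m\},R)$. Thus $\{z_m\}$ converges to $\underline p$.

Every convergent sequence in $\overline D$ has a subsequence that falls under one of these three cases. Therefore a set $S\subset\hat D$ is closed if and only if $\Theta(S)$ is closed in $\overline D$.
\end{proof}

\section{Boundary behavior}\label{App}

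Let $F:D\to\Omega$ be as in Theorem \ref{ext}, and let $G:=F^{-1}$, which preserves the Kobayashi distance. We may assume that $0\in\Omega$ and $x=G(0)$. Constants may now depend on $\Omega$ too.

If $f$ is a complex affine function with $\Re f>0$ on $\Omega$, the Schwarz lemma for the half-plane gives
\begin{equation}\label{half}
|f(z)-f(w)|\le(e^{2K_\Omega(z,w)}-1)\,\Re f(w),\qquad z,w\in\Omega.
\end{equation}
For $\xi\in\partial\Omega$ put $\xi_t:=(1-t)\xi$. As in \cite{BG}, we use that these radial segments are quasi-geodesics:
\begin{equation}\label{radial}
\tfrac12\log(t/s)\le K_\Omega(\xi_s,\xi_t)\lesssim\log(t/s),\qquad0<s\le t\le1.
\end{equation}
For the first inequality, apply \eqref{half} to a supporting function $f$ with $f(\xi)=0$, so that $f(\xi_t)=tf(0)$. For the second, note that by convexity $\Omega$ contains a ball of radius $\gtrsim t$ about $\xi_t$, and integrate $k_\Omega$ along the segment.

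The continuous extension of $G$ follows by the classical Hardy--Littlewood argument.

\begin{lem}\label{cont}
We have $r(G(\xi_t))\lesssim t$, and $G$ extends to a continuous map of $\overline\Omega$ onto $\overline D$ with $G(\partial\Omega)\subset\partial D$.
\end{lem}

\begin{proof}
By \eqref{radial} and \eqref{base}, $t^{-1/2}\le e^{K_D(x,G(\xi_t))}\lesssim r(G(\xi_t))^{-1/2}$, which is the first assertion. By \eqref{radial} and Lemma \ref{lower}, $|G(\xi_s)-G(\xi_t)|\lesssim\sqrt t$ for $t/4\le s\le t$. Summing a geometric series, the same bound holds for all $0<s\le t$.

So $G(\xi_t)$ converges to a point of $\partial D$ as $t\to0$, uniformly in $\xi$. Since $(\xi,t)\mapsto\xi_t$ is a quotient map from $\partial\Omega\times[0,1]$ onto $\overline\Omega$, the resulting extension is continuous. Its image is compact and contains $D$, hence equals $\overline D$.
\end{proof}

The next lemma takes the place of the shadowing lemma used in \cite{BG}.

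\begin{lem}\label{scales}
Let $\xi\in\partial\Omega$ and $p=G(\xi)$. For every sufficiently small $\tau>0$ there is $t\in(0,1]$ such that $r(G(\xi_t))\asymp\tau$ and $d(p,G(\xi_t))\lesssim\tau$.
\end{lem}

\begin{proof}
Let $z_j:=G(\xi_{4^{-j}})$ and $r_j:=r(z_j)\lesssim4^{-j}$. By \eqref{radial} and Lemma \ref{lower}, $d(z_{j+1},z_j)\lesssim r_j$ and $d(z_j,z_{j+1})\lesssim r_{j+1}$. Hence $r_j\lesssim r_{j+1}$ by \eqref{r-d}.

Call $k$ {\sl good} if $2^jr_j\le2^kr_k$ for all $j\ge k$. Good indices exist, since $2^jr_j\to0$. Let $k$ be good and $j\ge k$. Then $|z_{j+1}-z_j|\lesssim2^{(k-j)/2}\sqrt{r_k}$, so $|z_j-z_k|\lesssim\sqrt{r_k}$, and
\[
|\langle z_{j+1}-z_j,\nu(z_k)\rangle|\le d(z_{j+1},z_j)+|z_{j+1}-z_j|\,|z_j-z_k|\lesssim2^{(k-j)/2}r_k.
\]
Summing, we get $d(z_j,z_k)\lesssim r_k$ for all $j\ge k$. In the limit, $d(p,z_k)\lesssim r_k$.

Let $l$ maximize $2^jr_j$ among $j>k$. Then $l$ is good, and $2^lr_l\ge2^{k+1}r_{k+1}\gtrsim2^kr_k$. By \eqref{radial} and Lemma \ref{upper},
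\[
2^{l-k}\le e^{K_D(z_l,z_k)}\lesssim\sqrt{r_k/r_l}\lesssim2^{(l-k)/2}.
\]
Thus $l-k\lesssim1$ and $r_k\lesssim r_l$. Iterating, we obtain good indices $k_0<k_1<\cdots$ with $r_{k_i}\lesssim r_{k_{i+1}}$ and $r_{k_i}\to0$. Given $\tau<r_{k_0}$, let $i$ be the first index with $r_{k_i}\le\tau$, and take $t=4^{-k_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By Lemma \ref{cont} and compactness, it suffices to show that $G^{-1}(p)$ is a single point for each $p\in\partial D$. Suppose not, and choose $\xi\ne\eta$ in this compact subset of $\partial\Omega$ with $|\xi-\eta|$ maximal.

For small $\tau$, Lemma \ref{scales} gives points $z=\xi_s$ and $w=\eta_t$ with $r(G(z))\asymp r(G(w))\asymp\tau$. Moreover $d(G(z),G(w))\lesssim\tau$, by \eqref{triangle} with $y=p$. By Lemma \ref{upper}, $K_\Omega(z,w)\le M$ for some $M$ independent of $\tau$.

Let $\lambda:=e^{-2M}$ and $\zeta\in\D$. By \eqref{half}, every complex affine $f$ with $\Re f>0$ on $\Omega$ also has positive real part at $w+\lambda\zeta(w-z)$. Since $\Omega$ is open and convex, all these points lie in $\Omega$. So $w':=w+\frac\lambda2(w-z)$ satisfies $K_\Omega(w',w)\le K_\D(0,\frac12)$, and Lemma \ref{lower} gives $|G(w')-G(w)|^2\lesssim\tau$.

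Now let $\tau\to0$. Then $G(z)$ and $G(w)$ tend to $p\in\partial D$, so $s,t\to0$ and $w'\to\eta':=\eta+\frac\lambda2(\eta-\xi)\in\overline\Omega$. By continuity, $G(\eta')=p$. But $|\eta'-\xi|>|\eta-\xi|$, which contradicts the choice of $\xi$ and $\eta$.
\end{proof}

\end{document}
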